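\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\dTh}{d_{\mathrm{Th}}}
\newcommand{\dls}{d_{\mathrm{ls}}}
\newcommand{\dT}{d_{\mathrm{Teich}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Thin}{Thin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetrizations of Thurston's metric are not Finsler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Papadopoulos and Su: the length spectrum metric is not Finsler on any Teichm\"uller space of finite type and positive dimension.
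In fact, no symmetrization of Thurston's metric by a symmetric monotone norm is a length metric.
We then measure the failure.
The length metric induced by the length spectrum metric is at most twice that metric plus a constant, and the factor two is optimal.
\end{abstract}

\maketitle
\stepcounter{section}

This paper concerns what happens to the geodesics of Thurston's metric when the metric is made symmetric.

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, with $\xi=3g-3+n\geq 1$, and let $\T(S)$ be its Teichm\"uller space of complete finite-area hyperbolic metrics.
Thurston's asymmetric metric \cite{Th} and the \textit{length spectrum metric}, which goes back to Sorvali \cite{So}, are
\[
\dTh(X,Y)=\log\sup_\gamma\frac{\ell_Y(\gamma)}{\ell_X(\gamma)},\qquad
\dls(X,Y)=\max\{\dTh(X,Y),\dTh(Y,X)\},
\]
where $\gamma$ runs over the essential simple closed curves.
Thurston proved that $\dTh$ is geodesic and that it is the distance of the Finsler norm $\|v\|=\sup_\gamma d\log\ell(\gamma)(v)$.
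The metric $\dls$ is the hyperbolic counterpart of Kerckhoff's extremal length formula for the Teichm\"uller metric \cite{Ke80}, which is Finsler as well.
This leads to the following.

\begin{question}[Papadopoulos--Su, {\cite[\S 5]{PS}}]
Is $\dls$ a Finsler metric?
\end{question}

Symmetrizations of $\dTh$ also appear in the problem list \cite{Su}, and conditions for a symmetrized Finsler distance to be Finsler are studied in general in \cite{SOP}.
Earlier work on $\T(S)$ provides special paths.
Papadopoulos--Th\'eret \cite{PT} found lines that are $\dTh$-geodesic in both directions after reparameterization.
Nolte \cite{No} found flexible families of segments that are geodesic in both directions at unit speed, and isometrically embedded $\mathrm L^\infty$ cubes.
On the other hand, the analogous metric on Outer space is not geodesic \cite{FMa}.

We show that the answer is no for every $S$, and we determine the optimal multiplicative gap at large scale.
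We discuss midpoints in \S\ref{ss-mid}, other symmetrizations in \S\ref{ss-sym}, the upper bound in \S\ref{ss-upper}, and proofs in \S\ref{ss-proofs}.

\subsection{Midpoints}\label{ss-mid}
A Finsler distance is a length metric, and a length metric has approximate midpoints.
Our first result rules these out at every scale.

\begin{theo}[Missing Midpoints]\label{thm-mid}
For every $D>0$ there are $X_D,Y_D\in\T(S)$ with $\dls(X_D,Y_D)=D$ and a number $r(D)>D/2$ so that
\[
\max\{\dls(X_D,Z),\dls(Z,Y_D)\}\geq r(D)\qquad\text{for all }Z\in\T(S).
\]
Furthermore:
\begin{enumerate}
\item $X_D$ and $Y_D$ converge to a common point of $\T(S)$ as $D\to0$,
\item $r(D)\geq D-\log D-C$ for $D\geq1$, where $C$ depends only on $S$.
\end{enumerate}
\end{theo}

So $\dls$ is not Finsler.
By (1) it is not even locally Finsler, and by (2) it is not within a bounded additive error of any length metric.

\subsection{Other symmetrizations}\label{ss-sym}
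One might hope to do better by replacing the maximum with an average.
Let $N$ be a norm on $\R^2$ with $N(p,q)=N(q,p)$ that is nondecreasing in each variable on $[0,\infty)^2$, normalized so that $N(1,1)=1$.
We call
\[
d_N(X,Y)=N\big(\dTh(X,Y),\dTh(Y,X)\big)
\]
a \textit{symmetrization} of $\dTh$.
Write $\delta_N(X,Y)$ for the infimum of the $d_N$-lengths of paths from $X$ to $Y$.
When $N$ is the maximum we write $\delta$.
This is the Finsler distance of the norm $\max\{\|v\|,\|-v\|\}$ (see \S\ref{ss-length}).

\begin{theo}[No Finsler Symmetrization]\label{thm-sym}
For every $D>0$ there are sequences $X_k,Y_k\in\T(S)$ so that $\dTh(X_k,Y_k)$ and $\dTh(Y_k,X_k)$ both tend to $D$, while
\[
\liminf_{k\to\infty}\delta(X_k,Y_k)\geq 2\log\frac{1+e^D}{2}
\qquad\text{and}\qquad
\liminf_{k\to\infty}\delta_N(X_k,Y_k)>D\ \text{ for every }N.
\]
In particular, no symmetrization of $\dTh$ is a length metric.
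\end{theo}

Taking $N$ to be the arithmetic mean shows that some pairs of surfaces are joined by no path that is an unparameterized $\dTh$-geodesic in both directions.

\subsection{The size of the failure}\label{ss-upper}
Choi--Rafi \cite{CR} proved that $\dls$ and the Teichm\"uller metric $\dT$ differ by a bounded amount on the thick part of $\T(S)$.
They also found pairs with $\dls\to0$ and $\dT\to\infty$.
So Wolpert's bound $\delta\leq 2\dT$ gives no global control of $\delta$ by $\dls$.

We repair the comparison by moving the endpoints.
For $X\in\T(S)$, let $\widetilde X$ be obtained by shrinking each short geodesic from length $\ell$ to about $\ell/\log(1/\ell)$.
The precise definition is in \S\ref{ss-pinch}.

\begin{theo}[Pinching Comparison]\label{thm-upper}
There is a constant $C$ depending only on $S$ so that for all $X,Y\in\T(S)$,
\[
\delta(X,Y)-C\ \leq\ 2\dT(\widetilde X,\widetilde Y)\ \leq\ \dTh(X,Y)+\dTh(Y,X)+C.
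\]
\end{theo}

No thickness is assumed, and there is no multiplicative error.
Together with Thm.~\ref{thm-sym} this gives:

\begin{cor}[Optimal Factor]\label{cor-two}
There is a constant $C$ depending only on $S$ so that
\[
d_N\leq\delta_N\leq 2d_N+C
\]
on $\T(S)\times\T(S)$ for every symmetrization.
For the length spectrum metric the factor $2$ cannot be lowered, whatever the additive constant.
\end{cor}

\subsection{Remarks on Proofs}\label{ss-proofs}

\subsubsection{Obstructions}
The surfaces of Thm.~\ref{thm-mid} are tiled by a hyperbolic quadrilateral.
They form a line of minima in the sense of Kerckhoff \cite{Ke92}.
Reflection symmetry identifies the curves that realize $\dTh$ in each direction, and a midpoint would have to make both families too short at once.
Optimal maps between related polygons are constructed explicitly in \cite{HP,PT}; we need only the distances.

For Thm.~\ref{thm-sym} we twist about one very short curve by an amount comparable to the width of its collar.
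Choi--Rafi \cite[\S 3]{CR} estimate $\dls$ in a collar up to a bounded additive error, and we use their test curves.
We follow the two directions separately, in a limit where the error tends to zero.
This is what reaches small $D$ and the arithmetic mean.

\subsubsection{Short paths}
Along a curve of small length $\ell$, a twist of length $1$ has bounded cost for $\dT$, while a twist of length $\log(1/\ell)$ has bounded cost for $\delta$.
The map $X\mapsto\widetilde X$ matches these two scales.
We pull a Teichm\"uller geodesic back through it using Minsky's product regions theorem \cite{Mi}.
The theorem is applied a bounded number of times, so the error stays additive.
The second inequality of Thm.~\ref{thm-upper} comes from bounding each intersection number between two short markings twice, once in each direction, and multiplying.

\subsection{Outline}
Notation and quoted results are in \S\ref{s-basics}.
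Part I (\S\ref{s-quad}--\ref{s-collar}) proves Thms.~\ref{thm-mid} and \ref{thm-sym}.
Part II (\S\ref{s-paths}--\ref{s-markings}) proves Thm.~\ref{thm-upper} and Cor.~\ref{cor-two}.
The parts interact only in the optimality claim of Cor.~\ref{cor-two}.

\section{Conventions and Fundamentals}\label{s-basics}

\subsection{Notation}
A \textit{curve} is an isotopy class of essential, non-peripheral simple closed curves, and $i(\cdot,\cdot)$ is geometric intersection number.
Unless stated otherwise, $C$ denotes a constant depending only on $S$, which may change from line to line.
We write $f\lesssim h$ for $f\leq Ch$, and $f\asymp h$ if also $h\lesssim f$.

Fenchel--Nielsen twist coordinates are measured in \textit{turns}, so a Dehn twist changes the coordinate $t$ by $1$.
Changing $t$ by $u$ along a geodesic of length $\ell$ is a twist of \textit{length} $u\ell$.

We normalize $\dT$ as half the logarithm of the least dilatation.
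Kerckhoff's formula \cite{Ke80} and the duality of Gardiner--Masur \cite{GM} read
\begin{equation}\label{eq-ext}
e^{2\dT(X,Y)}=\sup_\gamma\frac{\Ext_Y(\gamma)}{\Ext_X(\gamma)},\qquad
\Ext_X(\gamma)=\sup_{\gamma'}\frac{i(\gamma,\gamma')^2}{\Ext_X(\gamma')},
\end{equation}
where $\Ext$ is extremal length and the suprema are over curves.

\subsection{Length metrics}\label{ss-length}
Convexity, symmetry and monotonicity of $N$ give
\begin{equation}\label{eq-N}
\tfrac12(p+q)\leq N(p,q)\leq\max\{p,q\}\qquad(p,q\geq0).
\end{equation}
The functions $\log\ell(\gamma)$ have locally bounded second derivatives, uniformly in $\gamma$ \cite{Ke85}.
So $\dTh(Z,Z+v)=\|v\|+O(|v|^2)$ in charts, which identifies $\delta$ with the Finsler distance described in \S\ref{ss-sym}.
Our proofs use only the definition of $\delta$ by lengths of paths.

We have two ways to bound $\delta$.
Wolpert's inequality \cite{Wo79} says that $\dTh\leq2\dT$.
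Applied along a Teichm\"uller geodesic, it gives
\begin{equation}\label{eq-wolpert}
\delta\leq 2\dT .
\end{equation}
The second bound is for twists.

\begin{lemma}[Cheap Twists]\label{lem-twist}
Let $Z'$ be obtained from $Z$ by a twist of length $\tau$ along a curve $\alpha$ with $\ell=\ell_Z(\alpha)<1$. Then
\[
\dls(Z,Z')\leq\log\Big(1+\frac{|\tau|}{2\log(1/\ell)}\Big),\qquad
\delta(Z,Z')\leq\frac{|\tau|}{2\log(1/\ell)}.
\]
\end{lemma}

\begin{proof}
The twist increases the length of a curve $\gamma$ by at most $|\tau|\,i(\alpha,\gamma)$.
The standard collar of $\alpha$ has half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))\geq\log(1/\ell)$, so $\ell_Z(\gamma)\geq2\log(1/\ell)\,i(\alpha,\gamma)$.
The same holds with $Z$ and $Z'$ exchanged.
This is the first bound, and the second follows by subdividing the twist.
\end{proof}

\subsection{Quoted theorems}
The first result is used in Part I and the other two in Part II.

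\begin{theorem}[Thurston {\cite[Thm.~8.2]{Th}}]\label{thm-thurston}
For $X\neq Y$, the supremum defining $\dTh(X,Y)$ is attained by a compactly supported measured lamination.
The supports of all such maximizers lie in a single geodesic lamination.
\end{theorem}

Let $\Gamma$ be a set of disjoint curves and $P\supset\Gamma$ a pants decomposition.
Let $\Thin_\varepsilon(\Gamma)$ be the set of surfaces on which every curve of $\Gamma$ has length at most $\varepsilon$.
The Fenchel--Nielsen coordinates of $Z$ along $P\setminus\Gamma$ define a point $\pi(Z)\in\T(S\setminus\Gamma)$.
Each $\alpha\in\Gamma$ defines a point $(t_\alpha,y_\alpha)$ of the upper half-plane $\HH^2$, where $y_\alpha=1/\ell_Z(\alpha)$.
These data are global coordinates on $\T(S)$.

\begin{theorem}[Minsky {\cite[Thm.~6.1]{Mi}}]\label{thm-minsky}
For $\varepsilon$ sufficiently small, the distance $2\dT(Z,Z')$ between points of $\Thin_\varepsilon(\Gamma)$ differs by a bounded amount from
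\[
\max\Big\{2\dT(\pi(Z),\pi(Z')),\ \max_{\alpha\in\Gamma}d_{\HH^2}\big((t_\alpha,y_\alpha),(t'_\alpha,y'_\alpha)\big)\Big\}.
\]
\end{theorem}

The bound depends only on $S$ and $\varepsilon$, as there are finitely many pairs $(P,\Gamma)$ up to homeomorphism.

Let $\mathcal Y(l_1,l_2,l_3)$ be the hyperbolic pair of pants with the given boundary lengths, where length $0$ means a cusp.
Call a homeomorphism between possibly truncated pairs of pants \textit{coherent} if it sends seams to seams and has constant speed on each boundary component.

\begin{theorem}[Buser--Makover--Muetzel--Silhol {\cite{BMMS}}]\label{thm-bmms}
Let $l_1,l_2\geq0$ and $0<a\leq1/2$.
There is a coherent $(1+2a^2)$-quasiconformal homeomorphism from $\mathcal Y(l_1,l_2,a)$ onto $\mathcal Y(l_1,l_2,0)$ with its third cusp cut off along the horocycle of length $2a/\pi$.
\end{theorem}

\medskip
\begin{center}\textsc{Part I: Obstructions}\end{center}

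Both obstructions start from pairs of surfaces whose distances can be computed.
We then use a few curves to constrain every surface or path between them.
In \S\ref{s-quad} these curves come from a tiling and the computation is exact.
In \S\ref{s-collar} they cross a long collar and the computation is asymptotic.

\section{Surfaces Tiled by a Quadrilateral}\label{s-quad}

\subsection{The tile}
We use a convex hyperbolic quadrilateral $Q$ whose angles depend on $S$.
An angle $0$ denotes an ideal vertex.
\begin{enumerate}
\item If $g\geq1$, the angles are $\pi/2,\pi/2,\pi/2,\varphi$. Here $\varphi=0$ if $n\geq1$, and $\varphi=\pi/(4g-2)$ if $n=0$.
\item If $g=0$, the angles are $0,0,0,\varphi$. Here $\varphi=0$ if $n=2k+2$, and $\varphi=\pi/k$ if $n=2k+1$.
\end{enumerate}
No angle is obtuse, so the two pairs of opposite sides have common perpendiculars $\alpha$ and $\beta$ contained in $Q$.

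In case (1), $\alpha$ and $\beta$ are the two sides with right angles at both ends.
Let $a$ and $b$ be their lengths.
The trirectangle formula \cite[Thm.~2.3.1]{Bu} gives $\sinh a\sinh b=\cos\varphi$.

In case (2), let $2a$ and $2b$ be their lengths, and put $A=\cosh 2a$ and $B=\cosh2b$.
In the hyperboloid model the four unit normals to the sides are linearly dependent.
So their Gram determinant
\[
(A+1)(B+1)\big[(A-1)(B-1)-2(1+\cos\varphi)\big]
\]
vanishes, and $\sinh a\sinh b=\cos(\varphi/2)$.

In both cases there is therefore a constant $a_0>0$ with
\begin{equation}\label{eq-ab}
\sinh a\,\sinh b=\sinh^2a_0 .
\end{equation}
Each $a>0$ determines a unique such quadrilateral $Q(a)$, depending continuously on $a$: draw the two lines perpendicular to $\alpha$ at its ends, and close off each side by the geodesic meeting them at the prescribed angles.

The function $\log\sinh x$ is increasing and concave.
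The function $\log\sinh(e^x)$ is increasing and strictly convex, because $y\coth y$ is strictly increasing.
Hence Eq.~\eqref{eq-ab} implies
\begin{equation}\label{eq-means}
\sqrt{ab}\leq a_0\leq\frac{a+b}{2},
\end{equation}
and the first inequality is strict when $a\neq b$.

Let $\Delta$ be the group generated by reflections in the sides of $Q$.

\begin{lemma}[Tilings]\label{lem-tiling}
There is a torsion-free, orientation-preserving subgroup $\Lambda<\Delta$ of finite index with $\HH^2/\Lambda$ homeomorphic to $S$.
\end{lemma}

\begin{proof}
In case (2), the double of $Q$ is a sphere with four marked points.
Take its cyclic $k$-fold cover branched at the vertex of angle $\varphi$ and at one other vertex.
This is a smooth hyperbolic sphere with $2k+2$ cusps if $\varphi=0$, and with $2k+1$ cusps if $\varphi=\pi/k$.

In case (1), four reflected copies of $Q$ form a torus that covers $Q$ as an orbifold.
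It has one cusp if $n\geq1$, and one cone point of order $2g-1$ if $n=0$.
Put $n'=\max\{n,1\}$ and $m=2g-2+n'$.
A permutation of $m$ letters with $n'$ cycles is even, so it is a product of two $m$-cycles \cite{Be}.
It is therefore a commutator $[x,y]$ with $x$ an $m$-cycle.
The pair $x,y$ defines a connected $m$-fold cover of the torus, branched only over the marked point, which has $n'$ preimages.
This cover has genus $g$.
When $n=0$ it is totally ramified there, so the cone angle becomes $2\pi$.
\end{proof}

Replacing every tile by $Q(a)$ gives a path $a\mapsto X(a)$ in $\T(S)$.
The $\Delta$-translates of $\alpha$ join up into pairwise disjoint complete geodesics, which project to a multicurve $\mu$ on $S$.
In the same way $\beta$ gives a multicurve $\nu$.
Each component of $\mu$ has length proportional to $a$, and each component of $\nu$ has length proportional to $b$.
Counting tiles gives a constant $M$ with
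\[
\ell_{X(a)}(\mu)=Ma,\qquad \ell_{X(a)}(\nu)=Mb .
\]

To use the reflections, fix a finite-index subgroup $\Lambda_0<\Lambda$ that is normal in $\Delta$.
Let $S_0\to S$ be the corresponding cover and $G=\Delta/\Lambda_0$.
The finite group $G$ acts on $\T(S_0)$.
Its fixed set is the Teichm\"uller space of the reflection orbifold $Q$, which consists of the lifts of the surfaces $X(a)$.

\subsection{Distances and lengths}

\begin{lemma}[Exact Distances]\label{lem-exact}
For $a<a'$ we have $\dTh(X(a),X(a'))=\log(a'/a)$ and $\dTh(X(a'),X(a))=\log(b/b')$.
\end{lemma}

\begin{proof}
We prove the first formula; the second is the same with the roles of $\alpha$ and $\beta$ exchanged.
The multicurve $\mu$ gives the lower bound.
Curves on $S$ lift to multicurves on $S_0$, so it suffices to prove the upper bound on $S_0$.

Take a maximizing measured lamination on $S_0$.
Its $G$-translates are also maximizers, so by Thm.~\ref{thm-thurston} the union of their supports is a compact geodesic lamination.
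Let $\lambda$ be its $\Delta$-invariant lift to $\HH^2$.

A leaf of $\lambda$ cannot cross its own reflection.
So a leaf that meets a mirror either equals it or is perpendicular to it.
In particular, a leaf through a finite vertex of $Q$ forces the angle there to be $\pi/2$, and contains one of the two sides at that vertex.
By compactness no leaf runs into an ideal vertex.
It follows that each segment of $\lambda\cap Q$ is perpendicular to a side at each of its ends.
Adjacent sides have no common perpendicular, so the segment is $\alpha$ or $\beta$.

The maximizer is thus a weighted sum of lifts of components of $\mu$ and $\nu$.
Its length ratio is at most $\max\{a'/a,b'/b\}$, which equals $a'/a$ by Eq.~\eqref{eq-ab}.
\end{proof}

\begin{lemma}[Least Total Length]\label{lem-least}
Every $Z\in\T(S)$ satisfies $\ell_Z(\mu)+\ell_Z(\nu)\geq2Ma_0$.
\end{lemma}

\begin{proof}
Each component of $Q\setminus(\alpha\cup\beta)$ contains exactly one vertex of $Q$, finite or ideal.
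So the lifts of $\mu$ and $\nu$ cut $S_0$ into disks and once-punctured disks.
The total length of a filling system has a unique minimum on $\T(S_0)$ \cite{Ke83,Wo87}.
Here the system is $G$-invariant, so the minimum is fixed by $G$ and is the lift of some $X(a)$.
Comparing it with the lift of $Z$ gives $\ell_Z(\mu)+\ell_Z(\nu)\geq M(a+b)$.
Now apply Eq.~\eqref{eq-means}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-mid}]
Given $D>0$, there is a unique solution $a<a_0<b$ of Eq.~\eqref{eq-ab} with $\log(b/a)=D$.
Put $X_D=X(a)$ and $Y_D=X(b)$.
Eq.~\eqref{eq-ab} is symmetric in $a$ and $b$, so $\ell_{X_D}(\mu)=\ell_{Y_D}(\nu)=Ma$.
By Lemma~\ref{lem-exact}, $\dls(X_D,Y_D)=D$.

Suppose $Z$ is within $\dls$-distance $r$ of both points.
Then $\ell_Z(\mu)$ and $\ell_Z(\nu)$ are both at most $e^rMa$, and Lemma~\ref{lem-least} gives
\[
r\geq r(D):=\log(a_0/a).
\]
By Eq.~\eqref{eq-means}, $r(D)>\log(\sqrt{ab}/a)=D/2$.

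As $D\to0$, both points tend to $X(a_0)$.
As $D\to\infty$ we have $b=\log(1/a)+O(1)$, so $b\lesssim D$ for $D\geq1$.
Thus $r(D)=D-\log(b/a_0)\geq D-\log D-C$.
\end{proof}

\section{Twisting in a Long Collar}\label{s-collar}

Fix a pants decomposition, a curve $\alpha$ in it, and $\theta>0$.
Write $t(Z)$ for the twist coordinate of $\alpha$.
For $0<s<1$ put $R=\log(1/s)$.
Let $X_s$ be the surface on which $\alpha$ has length $s$, the other pants curves have length $1$, and all twists vanish.
Let $Y_s$ be obtained from $X_s$ by a twist of length $2\theta R$ along $\alpha$.
By Lemma~\ref{lem-twist},
\begin{equation}\label{eq-XY}
\dls(X_s,Y_s)\leq\log(1+\theta).
\end{equation}

\subsection{A half-plane model}
Define a map from $\T(S)$ to $\{(x,h):h>0\}$ by
\[
p_s(Z)=\Big(\frac{s\,t(Z)}{2R},\ \frac{s}{\ell_Z(\alpha)}\Big).
\]
Then $p_s(X_s)=(0,1)$ and $p_s(Y_s)=(\theta,1)$.
On the half-plane put
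\[
\rho\big((x,h),(x',h')\big)=\log\max\Big\{\frac{h}{h'},\ 1+\frac{|x-x'|}{h'}\Big\}.
\]

\begin{lemma}[Model Bound]\label{lem-model}
Fix $L>0$. If $s$ is small and $Z,Z'$ are within $\dls$-distance $L$ of $X_s$, then
\[
\rho(p_s(Z),p_s(Z'))\leq\dTh(Z,Z')+O(1/R),
\]
with implied constant depending only on $L$.
\end{lemma}

\begin{proof}
Write $p_s(Z)=(x,h)$, $p_s(Z')=(x',h')$ and $\ell=\ell_Z(\alpha)$.
The number $h$ and the lengths of the other pants curves lie in $[e^{-L},e^L]$.
The curve $\alpha$ has length ratio $h/h'$, which accounts for the first term in $\rho$.

Fix a curve disjoint from the other pants curves that crosses $\alpha$ the least positive number of times $\iota\in\{1,2\}$.
Let $\beta_m$ $(m\in\Z)$ be its images under the powers of the Dehn twist about $\alpha$.
With a suitable sign convention for $m$, we claim that uniformly in $m$,
\begin{equation}\label{eq-cross}
\ell_Z(\beta_m)=\iota\big(2\log(1/\ell)+\ell\,|t(Z)-m|\big)+O(1).
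\end{equation}
Indeed, $\beta_m$ is homotopic to a broken geodesic with right angles and $2\iota$ sides.
Of these, $\iota$ are arcs perpendicular to $\alpha$ in the adjacent pants, of length $2\log(1/\ell)+O(1)$.
They alternate with $\iota$ arcs along $\alpha$, of length $\ell|t(Z)-m|+O(1)$, along which the path passes from one side of $\alpha$ to the other.
Join the midpoints of consecutive perpendicular arcs by geodesic chords.
In $\HH^2$ each chord consists of the hypotenuses of two right triangles, so it is within $O(1)$ of the length of the path it replaces.
The perpendicular arcs are long, so the chords are long and meet at angles close to $\pi$.
Their total length is therefore within $O(1)$ of $\ell_Z(\beta_m)$, which proves Eq.~\eqref{eq-cross}.

In the model coordinates, Eq.~\eqref{eq-cross} says
\[
\frac{\ell_Z(\beta_m)}{2\iota R}=1+\frac1h\Big|x-\frac{sm}{2R}\Big|+O(1/R),
\]
and likewise for $Z'$.
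Choose $m$ within $1$ of $t(Z)$.
The right side is then $1+O(1/R)$ for $Z$, and $1+|x-x'|/h'+O(1/R)$ for $Z'$.
\end{proof}

To first order $\rho$ is given by $\max\{-\dot h,|\dot x|\}/h$.
The maximum and the sum of this expression and its reverse are
\[
F_\infty=\frac{\max\{|\dot x|,|\dot h|\}}{h},\qquad
F_1=\frac{|\dot x|+\max\{|\dot x|,|\dot h|\}}{h}.
\]

\begin{lemma}[Model Lengths]\label{lem-calib}
Every Lipschitz path in the half-plane from $(0,1)$ to $(\theta,1)$ satisfies
\[
\int F_\infty\geq2\log(1+\theta/2),\qquad
\int F_1\geq E(\theta):=\begin{cases}4\log(1+\theta/2)&\theta\leq2,\\ 2\log(2\theta)&\theta\geq2.\end{cases}
\]
Moreover $E(\theta)>2\log(1+\theta)$.
\end{lemma}

\begin{proof}
Put $z=|x-\theta/2|/h$.
Along the path, $z$ goes from $\theta/2$ to $0$ and back to $\theta/2$, and $|\dot z|\leq(|\dot x|+z|\dot h|)/h$ almost everywhere.
So the derivative of $\log(1+z)$ is at most $F_\infty$ in absolute value.
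This gives the first bound.

Let $u(z)=2\log(1+z)$ for $z\leq1$ and $u(z)=\log(4z)$ for $z\geq1$.
This is a $C^1$ function.
Write $v=\max\{|\dot x|,|\dot h|\}$.
For $z\leq1$,
\[
h|\dot u|\leq\frac{2|\dot x|+2zv}{1+z}\leq|\dot x|+v,
\]
since $(1-z)|\dot x|\leq(1-z)v$.
For $z\geq1$ we have $h|\dot u|\leq|\dot x|/z+|\dot h|\leq|\dot x|+v$.
Hence $\int F_1\geq2u(\theta/2)=E(\theta)$.

The last claim holds because $(1+\theta/2)^2>1+\theta$, and $2\theta>1+\theta$ when $\theta\geq2$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Thm.~\ref{thm-sym}]
Put $\theta=e^D-1$ and use the pairs $X_s,Y_s$ along a sequence $s\to0$.
By Eq.~\eqref{eq-XY} and Lemma~\ref{lem-model}, both $\dTh(X_s,Y_s)$ and $\dTh(Y_s,X_s)$ tend to $D$.

Suppose that along a subsequence $c_s$ are paths from $X_s$ to $Y_s$ of $\dls$-length at most $L$.
By Eq.~\eqref{eq-N}, paths of bounded $d_N$-length have this property for some $L$.
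Parameterize $c_s$ on $[0,1]$ so that it is $L$-Lipschitz, and put $q_s=p_s\circ c_s$.
By Lemma~\ref{lem-model}, the paths $q_s$ stay in a compact subset of the half-plane, and
\[
\rho(q_s(r),q_s(r'))\leq L|r-r'|+O(1/R)\qquad(r,r'\in[0,1]).
\]
On compact sets the symmetrization of $\rho$ is comparable to the Euclidean distance.
The Arzel\`a--Ascoli argument gives a further subsequence converging to a Lipschitz path $q$ from $(0,1)$ to $(\theta,1)$.

For fixed $r,r'$, Lemma~\ref{lem-model} gives $\rho(q(r),q(r'))\leq\liminf\dTh(c_s(r),c_s(r'))$.
Apply this in both directions on each interval of a partition of $[0,1]$, sum, and let the mesh tend to zero.
As $q$ is Lipschitz, the sums converge to the corresponding integrals.
Using Eq.~\eqref{eq-N} for the second inequality, we obtain
\[
\liminf\operatorname{length}_{\dls}(c_s)\geq\int_qF_\infty,\qquad
\liminf\operatorname{length}_{d_N}(c_s)\geq\frac12\int_qF_1 .
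\]
By Lemma~\ref{lem-calib}, these are at least $2\log\frac{1+e^D}{2}$ and $E(\theta)/2>D$, respectively.
Taking nearly shortest paths $c_s$ proves both inequalities of the theorem.
Finally $d_N(X_s,Y_s)\to D$, so $d_N\neq\delta_N$.
\end{proof}

\medskip
\begin{center}\textsc{Part II: Short Paths}\end{center}

We prove the two inequalities of Thm.~\ref{thm-upper} separately.
In \S\ref{s-paths} we define $\widetilde X$ and convert a Teichm\"uller geodesic from $\widetilde X$ to $\widetilde Y$ into a path from $X$ to $Y$.
This is done first inside one product region and then in general.
In \S\ref{s-markings} we bound $\dT(\widetilde X,\widetilde Y)$ by intersection numbers, and those by ratios of hyperbolic lengths.

Throughout, $B\geq1$ is a Bers constant: every surface in $\T(S)$ has a pants decomposition with all lengths at most $B$ \cite[Ch.~5]{Bu}.
Fix $\varepsilon\leq1/e$ small enough that Thm.~\ref{thm-minsky} applies and that no geodesic of length at most $\varepsilon$ crosses one of length at most $B$.
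We write $\Thin(\Gamma)$ for $\Thin_\varepsilon(\Gamma)$.

\section{Pulling Back Teichm\"uller Geodesics}\label{s-paths}

\subsection{The pinching map}\label{ss-pinch}
Put $y_0=1/\varepsilon$ and
\[
\eta(y)=y\,\frac{\log y}{\log y_0}\qquad(y\geq y_0).
\]
This is an increasing homeomorphism of $[y_0,\infty)$, and $\eta(y)/y$ is increasing.

\begin{definition}
Let $P\supset\Gamma$ be a pants decomposition.
The bijection $\Pi_{\Gamma,P}$ of $\Thin(\Gamma)$ replaces $y_\alpha$ by $\eta(y_\alpha)$ for each $\alpha\in\Gamma$, and fixes the other lengths and all twist coordinates of $P$.

For $X\in\T(S)$, let $\Gamma_X$ be the set of curves of length at most $\varepsilon$ on $X$.
Choose a pants decomposition $P_X$ with lengths at most $B$; it contains $\Gamma_X$.
Set $\widetilde X=\Pi_{\Gamma_X,P_X}(X)$.
\end{definition}

The curves of $P_X$ also have length at most $B$ on $\widetilde X$, so $\Gamma_{\widetilde X}=\Gamma_X$.
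The choice of pants decomposition matters only up to a bounded error:

\begin{lemma}[Change of Pants]\label{lem-pants}
If $P,P'\supset\Gamma$ and $Z\in\Thin(\Gamma)$, then $\dT(\Pi_{\Gamma,P}Z,\Pi_{\Gamma,P'}Z)\leq C$.
\end{lemma}

\begin{proof}
Let $Z^*$ be the Riemann surface obtained by cutting $Z$ along each geodesic $\alpha\in\Gamma$ and inserting a flat cylinder of modulus $\pi(\eta(y_\alpha)-y_\alpha)$.
This grafted surface does not depend on $P$, so it suffices to bound $\dT(\Pi_{\Gamma,P}Z,Z^*)$.

Let $a'\leq a\leq\varepsilon$.
In a cusp, the region between the horocycles of lengths $2a/\pi$ and $2a'/\pi$ is conformally a flat cylinder of modulus $\frac\pi2(1/a'-1/a)$.
Two applications of Thm.~\ref{thm-bmms} therefore give a coherent $\frac94$-quasiconformal map from $\mathcal Y(l_1,l_2,a')$ to $\mathcal Y(l_1,l_2,a)$ with this cylinder attached.

In each pair of pants of $P$, apply this in turn to each boundary component in $\Gamma$.
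Coherence lets each map extend by the identity over the cylinders already attached.
The twist coordinates of $Z$ and $\Pi_{\Gamma,P}Z$, measured in turns, agree.
So the maps glue to a $(9/4)^3$-quasiconformal map $\Pi_{\Gamma,P}Z\to Z^*$ that respects the markings.
\end{proof}

\subsection{One product region}

\begin{proposition}[Thin Paths]\label{prop-region}
Let $P\supset\Gamma$ and $\Pi=\Pi_{\Gamma,P}$. For $Z,Z'\in\Thin(\Gamma)$,
\[
\delta(Z,Z')\leq2\dT(\Pi Z,\Pi Z')+C.
\]
\end{proposition}

\begin{proof}
If $\Gamma$ is empty this is Eq.~\eqref{eq-wolpert}.
Otherwise, we shrink each curve of $\Gamma$ until all the twisting it needs is cheap, twist, and lengthen it again.

Since $\Pi$ does not change the projection to $\T(S\setminus\Gamma)$, Thm.~\ref{thm-minsky} gives a number $L\leq2\dT(\Pi Z,\Pi Z')+C$ with
\[
2\dT(\pi(Z),\pi(Z'))\leq L,\qquad
d_{\HH^2}\big((t_\alpha,\eta(y_\alpha)),(t'_\alpha,\eta(y'_\alpha))\big)+\log2\leq L\quad(\alpha\in\Gamma).
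\]
Define $y_\alpha^*\geq\max\{y_\alpha,y'_\alpha\}$ by
\[
\eta(y^*_\alpha)=\max\{\eta(y_\alpha),\ \eta(y'_\alpha),\ |t_\alpha-t'_\alpha|\}.
\]
Points $(t,u)$ and $(t',u')$ at distance $d$ in $\HH^2$ satisfy
$e^d\geq\cosh d=\big((t-t')^2+u^2+u'^2\big)/(2uu')$.
As $\eta(y)/y$ is increasing, it follows that
\begin{equation}\label{eq-updown}
\log\frac{y^*_\alpha}{y_\alpha}+\log\frac{y^*_\alpha}{y'_\alpha}
\leq\log\frac{\eta(y^*_\alpha)^2}{\eta(y_\alpha)\eta(y'_\alpha)}\leq L.
\end{equation}

We now move from $Z$ to $Z'$ in $\Thin(\Gamma)$ over the time interval $[0,L]$.
The projection $\pi$ follows a Teichm\"uller geodesic at constant speed, which is at most $1/2$.
By Eq.~\eqref{eq-updown}, we can let the reciprocal length of $\alpha$ rise from $y_\alpha$ to $y_\alpha^*$ and then fall to $y_\alpha'$, with its logarithm changing at speed at most $1$.
The twist coordinate of $\alpha$ is constant except at one time $s_\alpha$, when the reciprocal length is $y_\alpha^*$.
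At that time it jumps from $t_\alpha$ to $t'_\alpha$.

The times $s_\alpha$ cut $[0,L]$ into at most $\xi+1$ intervals.
By Thm.~\ref{thm-minsky} and Eq.~\eqref{eq-wolpert}, the $\delta$-distance across each interval is at most its duration plus $C$.
Each of the at most $\xi$ jumps is a twist of length
\[
|t_\alpha-t'_\alpha|/y^*_\alpha\leq\log y^*_\alpha/\log y_0\leq\log y_\alpha^*
\]
along a curve of length $1/y_\alpha^*$.
By Lemma~\ref{lem-twist} it costs at most $1/2$.
Summing gives $\delta(Z,Z')\leq L+C$.
\end{proof}

\subsection{The general case}
A long Teichm\"uller geodesic may pass through many product regions.
We need to keep track only of the curves that are short at its endpoints.

\begin{proposition}[Short Paths]\label{prop-first}
For all $X,Y\in\T(S)$ we have $\delta(X,Y)\leq2\dT(\widetilde X,\widetilde Y)+C$.
\end{proposition}

\begin{proof}
Let $W:[0,T]\to\T(S)$ be the unit speed Teichm\"uller geodesic from $\widetilde X$ to $\widetilde Y$.
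For $\alpha\in\Gamma_X$, assign to $\alpha$ the component of $\{s:\ell_{W(s)}(\alpha)\leq\varepsilon\}$ that contains $0$.
For $\alpha\in\Gamma_Y$, assign to $\alpha$ the component that contains $T$.
The endpoints of these intervals, with $0$ and $T$, give a subdivision $0=s_0<\dots<s_m=T$ with $m\leq2\xi+1$.

For $1\leq j\leq m$, let $\Gamma_j$ be the set of curves with an assigned interval containing $[s_{j-1},s_j]$.
Put $\Gamma_0=\Gamma_X$ and $\Gamma_{m+1}=\Gamma_Y$.
For $0\leq j\leq m$, a curve in exactly one of $\Gamma_j$ and $\Gamma_{j+1}$ has length exactly $\varepsilon$ on $W(s_j)$.
This follows from continuity of length, together with $\Gamma_{\widetilde X}=\Gamma_X$ and $\Gamma_{\widetilde Y}=\Gamma_Y$ at the two ends.

Choose pants decompositions $P_j\supset\Gamma_j$ with $P_0=P_X$ and $P_{m+1}=P_Y$, and put
\[
U_j=\Pi_{\Gamma_j,P_j}^{-1}W(s_j),\qquad V_j=\Pi_{\Gamma_{j+1},P_{j+1}}^{-1}W(s_j)\qquad(0\leq j\leq m).
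\]
Then $U_0=X$ and $V_m=Y$.
Prop.~\ref{prop-region} gives
\[
\delta(V_{j-1},U_j)\leq2(s_j-s_{j-1})+C\qquad(1\leq j\leq m).
\]

It remains to bound $\delta(U_j,V_j)$.
Let $\Gamma=\Gamma_j\cap\Gamma_{j+1}$.
Pinching does not change a curve of length exactly $\varepsilon$, so
\[
\Pi_{\Gamma,P_j}U_j=W(s_j)=\Pi_{\Gamma,P_{j+1}}V_j.
\]
By Lemma~\ref{lem-pants}, $\dT(\Pi_{\Gamma,P_j}U_j,\Pi_{\Gamma,P_j}V_j)\leq C$.
Prop.~\ref{prop-region} then gives $\delta(U_j,V_j)\leq C$.
Adding these at most $4\xi+3$ estimates proves the claim.
\end{proof}

\section{Intersections of Short Markings}\label{s-markings}

A \textit{marking} consists of a pants decomposition $\alpha_1,\dots,\alpha_\xi$, Fenchel--Nielsen coordinates for it, and dual curves $\beta_1,\dots,\beta_\xi$.
Here $\beta_j$ crosses $\alpha_j$ the least positive number of times and misses the other pants curves.
Fix one marking for each topological type of pants decomposition, and consider only images of these under homeomorphisms.
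The \textit{box} of a marking is the set of surfaces with $a_j:=\ell(\alpha_j)\leq B$ and $|t_j|\leq1$ for all $j$.

After Dehn twists about the curves of $P_X$, each $X$ lies in the box of a marking with pants decomposition $P_X$.
The surface $\widetilde X$ lies in the same box.

\subsection{Lengths in a box}
The next two lemmas are versions of estimates of Lenzhen--Rafi--Tao \cite[\S 3]{LRT} and Minsky \cite[\S 4]{Mi}.
We include proofs in the form we need.

\begin{lemma}[Bands]\label{lem-bands}
Let $Z$ lie in the box of a marking, and put $w_j=\log(eB/a_j)$. Then for every curve $\gamma$,
\begin{gather*}
\ell_Z(\beta_j)\lesssim w_j,\qquad w_j\,i(\gamma,\alpha_j)\lesssim\ell_Z(\gamma),\qquad a_j\,i(\gamma,\beta_j)\lesssim\ell_Z(\gamma),\\
\Ext_Z(\alpha_j)\lesssim a_j,\qquad \Ext_Z(\beta_j)\lesssim1/a_j .
\end{gather*}
\end{lemma}

\begin{proof}
Define $\omega_j$ by $\sinh\omega_j=1/(2\sinh(a_j/2))$, so that $\omega_j\asymp w_j$.
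By the collar lemma, the $\omega_j$-neighborhoods of the $\alpha_j$ are disjoint annuli
\[
[-\omega_j,\omega_j]\times\R/\Z,\qquad dr^2+a_j^2\cosh^2\!r\,d\vartheta^2 .
\]
They have modulus $\asymp1/a_j$ and boundary length $\asymp1$.
This proves the two estimates that involve $\alpha_j$.

Remove these collars, and the cusp neighborhoods bounded by horocycles of length $1$.
The truncated pairs of pants vary continuously with their three boundary parameters in the compact set $[0,B]^3$.
So they are uniformly bilipschitz to a fixed one, by coherent maps.

The twists are bounded.
Hence $\beta_j$ has an annular neighborhood $A_j$ made of one or two strips $[-\omega_j,\omega_j]\times I$ in the collar of $\alpha_j$, with $|I|\asymp1$, and one or two rectangles in the truncated pants that are uniformly bilipschitz to a square.
The core of $A_j$ has length $\lesssim w_j$.
Any arc across $A_j$ has length $\gtrsim a_j$, and $\gamma$ contains at least $i(\gamma,\beta_j)$ disjoint such arcs.
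Each strip is conformally a rectangle whose ratio of length to width is $\lesssim1/a_j$, and the pieces are glued along their ends by uniformly bilipschitz maps.
So $A_j$ has modulus $\gtrsim a_j$.
This proves the three estimates that involve $\beta_j$.
\end{proof}

\begin{lemma}[Extremal Length]\label{lem-ext}
For $Z$ in the box of a marking and every curve $\gamma$,
\[
\sqrt{\Ext_Z(\gamma)}\lesssim\sum_j\Big(a_j^{-1/2}\,i(\gamma,\alpha_j)+a_j^{1/2}\,i(\gamma,\beta_j)\Big).
\]
\end{lemma}

\begin{proof}
Let $m_j=i(\gamma,\alpha_j)$ and $k_j$ be the Dehn--Thurston intersection and twisting numbers of $\gamma$ \cite[\S 1.2]{PH}, and put $|m|=\sum_jm_j$.
Use primes for a second curve $\gamma'$.
Drawing both curves in standard position and counting crossings in the annuli and in the pants gives
\begin{equation}\label{eq-DT}
i(\gamma,\gamma')\leq\sum_j\big(m_j|k'_j|+m'_j|k_j|\big)+C|m||m'| .
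\end{equation}

We claim that $|k_j|\leq i(\gamma,\beta_j)+C|m|$.
If $m_j=0$, then either $k_j=0$, or $\gamma=\alpha_j$ and $k_j=1$; the claim holds in both cases.
Otherwise $\gamma$ is the image of a curve $\gamma_0$ under the $q$-th power of the Dehn twist about $\alpha_j$, where the $j$-th twisting number of $\gamma_0$ is at most $m_j$ in size.
Eq.~\eqref{eq-DT} gives $i(\gamma_0,\beta_j)\lesssim|m|$.
The twisting inequality \cite[Prop.~3.4]{FM} gives $|q|m_j\leq i(\gamma,\beta_j)+i(\gamma_0,\beta_j)$.
Since $|k_j|\leq(|q|+1)m_j$, the claim follows.

Substituting into Eq.~\eqref{eq-DT},
\[
i(\gamma,\gamma')\lesssim\sum_j\big(i(\gamma,\alpha_j)\,i(\gamma',\beta_j)+i(\gamma,\beta_j)\,i(\gamma',\alpha_j)\big)+|m||m'| .
\]
By Eq.~\eqref{eq-ext} and Lemma~\ref{lem-bands}, we have $i(\gamma',\alpha_j)^2\lesssim a_j\Ext_Z(\gamma')$ and $i(\gamma',\beta_j)^2\lesssim\Ext_Z(\gamma')/a_j$.
As $a_j\leq B$, it follows that $i(\gamma,\gamma')/\sqrt{\Ext_Z(\gamma')}$ is at most a constant times the sum in the statement.
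Take the supremum over $\gamma'$ and use Eq.~\eqref{eq-ext}.
\end{proof}

\subsection{Two bounds on one intersection number}

\begin{proposition}[Pinched Distance]\label{prop-second}
For all $X,Y\in\T(S)$,
\[
2\dT(\widetilde X,\widetilde Y)\leq\dTh(X,Y)+\dTh(Y,X)+C.
\]
\end{proposition}

\begin{proof}
Take a marking whose box contains $X$ and $\widetilde X$, and let $a_j,w_j$ be the numbers of Lemma~\ref{lem-bands} for $X$.
For a curve $\sigma$ of the marking, let $\bar\sigma$ be its partner, so that $\bar\alpha_j=\beta_j$ and $\bar\beta_j=\alpha_j$.
Put $l(\alpha_j)=a_j$ and $l(\beta_j)=w_j$.
Lemma~\ref{lem-bands} says that for every curve $\gamma$,
\begin{equation}\label{eq-partner}
\ell_X(\sigma)\lesssim l(\sigma),\qquad l(\bar\sigma)\,i(\gamma,\sigma)\lesssim\ell_X(\gamma).
\end{equation}
By the definition of $\eta$, the length of $\alpha_j$ on $\widetilde X$ is $\asymp a_j/w_j$.
This also holds when $a_j>\varepsilon$, since then $w_j\asymp1$.
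So Lemma~\ref{lem-ext}, applied to $\widetilde X$, becomes
\begin{equation}\label{eq-weights}
\sqrt{\Ext_{\widetilde X}(\gamma)}\lesssim\sum_\sigma c_\sigma\,i(\gamma,\sigma),\qquad c_\sigma=\sqrt{l(\bar\sigma)/l(\sigma)}.
\end{equation}
Do the same for $Y$, writing $\zeta$ for the curves of its marking and $l'(\zeta),c'_\zeta$ for the associated numbers.

For any curve $\gamma$, apply Eq.~\eqref{eq-weights} on $\widetilde Y$, then Eq.~\eqref{eq-ext} on $\widetilde X$, then Eq.~\eqref{eq-weights} on $\widetilde X$:
\begin{align*}
\sqrt{\Ext_{\widetilde Y}(\gamma)}\lesssim\sum_\zeta c'_\zeta\,i(\gamma,\zeta)
&\leq\sqrt{\Ext_{\widetilde X}(\gamma)}\,\sum_\zeta c'_\zeta\sqrt{\Ext_{\widetilde X}(\zeta)}\\
&\lesssim\sqrt{\Ext_{\widetilde X}(\gamma)}\,\sum_{\sigma,\zeta}c_\sigma c'_\zeta\,i(\sigma,\zeta).
\end{align*}
The last sum has $4\xi^2$ terms.
By Kerckhoff's formula,
\[
e^{2\dT(\widetilde X,\widetilde Y)}\lesssim\max_{\sigma,\zeta}\big(c_\sigma c'_\zeta\,i(\sigma,\zeta)\big)^2 .
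\]
Now Eq.~\eqref{eq-partner} and its analogue for $Y$ bound $i(\sigma,\zeta)$ in two ways:
\[
l'(\bar\zeta)\,i(\sigma,\zeta)\lesssim\ell_Y(\sigma)\lesssim e^{\dTh(X,Y)}\,l(\sigma),\qquad
l(\bar\sigma)\,i(\sigma,\zeta)\lesssim\ell_X(\zeta)\lesssim e^{\dTh(Y,X)}\,l'(\zeta).
\]
Multiplying them gives $\big(c_\sigma c'_\zeta\,i(\sigma,\zeta)\big)^2\lesssim e^{\dTh(X,Y)+\dTh(Y,X)}$, which proves the claim.
\end{proof}

\subsection{Assembly}
Thm.~\ref{thm-upper} is the combination of Props.~\ref{prop-first} and \ref{prop-second}.

\begin{proof}[Proof of Cor.~\ref{cor-two}]
The triangle inequality gives $d_N\leq\delta_N$.
By Eq.~\eqref{eq-N} and Thm.~\ref{thm-upper},
\[
\delta_N(X,Y)\leq\delta(X,Y)\leq\dTh(X,Y)+\dTh(Y,X)+C\leq2d_N(X,Y)+C.
\]
For each $D$, the pairs of Thm.~\ref{thm-sym} have $\dls\to D$ and $\liminf\delta\geq2D-2\log2$.
Letting $D\to\infty$ rules out any bound $\delta\leq\kappa\,\dls+C'$ with $\kappa<2$.
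\end{proof}

\end{document}
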